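\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sa}{\mathsf a}
\newcommand{\Nrm}{\mathrm{Nrm}}
\newcommand{\PP}{\mathbf{\Pi}^0_3}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Borel complexity of Hurwitz normal numbers on curves}
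\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Ramos, Gonz\'alez Robert and Hussain proved that the set of Hurwitz normal numbers is $\PP$-complete. We show that this complexity is already present on curves. If a $C^1$ arc meets every rational circle in a set of length zero, then its normal points form a $\PP$-complete set of Hausdorff dimension one, although this set can have length zero. On a $C^3$ arc there are only two possibilities: the arc lies on a rational circle and has no normal point, or its normal points form a $\PP$-complete set. The first result fails for rectifiable arcs and the second fails for $C^2$ arcs. The results hold for the nearest integer continued fractions of all five Euclidean imaginary quadratic fields.
\end{abstract}
\maketitle

\section{Introduction}

An irrational real number is normal for the regular continued fraction if every word of partial quotients occurs with the frequency predicted by the Gauss measure. The difficulty of recognizing normal numbers can be measured in the Borel hierarchy. A set is \emph{$\PP$-complete} if it is $F_{\sigma\delta}$ but not $G_{\delta\sigma}$. Ki and Linton \cite{KL} showed that the numbers normal in a given integer base form such a set. Airey, Jackson, Kwietniak and Mance \cite{AJKM} extended this to regular continued fractions and other numeration systems.

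We are concerned with the complex counterpart. Let $K=\Q(\sqrt{-d})$ with $d\in\{1,2,3,7,11\}$, let $\cO$ be its ring of integers, and let $[z]$ be an element of $\cO$ nearest to $z\in\C$. Ties may be broken by any rule. The numbers $z-[z]$ lie in a closed polygon $\mathfrak F$, and $\rho:=\max_{\mathfrak F}|z|<1$. For $z\in\C\setminus K$ put
\[
z_0=z-[z],\qquad a_{n+1}=[1/z_n],\qquad z_{n+1}=T(z_n):=1/z_n-a_{n+1}.
\]
Then
\[
z=[z]+\cfrac1{a_1+\cfrac1{a_2+\ddots}}.
\]
For $d=1$ this is the continued fraction of Hurwitz \cite{Hur}. The map $T$ has an ergodic invariant probability measure $\mu$ equivalent to Lebesgue measure on $\mathfrak F$; see \cite{Nak,ENN} and the summary in \cite[Lemma 3.1]{BP}. We call $z$ \emph{normal} if every finite word occurs in $(a_n)_{n\ge1}$ with frequency equal to the $\mu$-measure of its cylinder. Let $\Nrm$ be the set of normal numbers.

Garc\'ia-Ramos, Gonz\'alez Robert and Hussain \cite[Theorems 1.2 and 5.1]{GGH} proved that $\Nrm$ is $\PP$-complete when $d=1$. Their proof uses a specification property to concatenate prescribed words of partial quotients. We ask what happens when $z$ is confined to a curve, where the partial quotients cannot be prescribed.

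There is an arithmetic obstruction. A \emph{rational circle} is a circle or line with an equation
\[
A|w|^2+Bw+\overline{Bw}+C=0,\qquad A,C\in\Q,\quad B\in K.
\]
These circles are familiar from the work of Bosma and Gruenewald \cite{BG} and Hines \cite{Hin} on bounded partial quotients, and they carry no normal numbers. Our main result needs no other restriction. A \emph{$C^k$ arc} is the image of an injective $C^k$ map from a compact interval to $\C$ whose derivative never vanishes.

\begin{theorem}\label{T1}
Let $\gamma$ be a $C^1$ arc which meets every rational circle in a set of length zero. Then $\Nrm\cap\gamma$ is $\PP$-complete and has Hausdorff dimension $1$.
\end{theorem}

Arcs are closed, so any one such arc in $\mathfrak F$ recovers the theorem of \cite{GGH}. With three derivatives we obtain a complete classification.

\begin{theorem}\label{T2}
Let $\gamma$ be a $C^3$ arc. If $\gamma$ lies on a rational circle, then $\Nrm\cap\gamma$ is empty. Otherwise $\Nrm\cap\gamma$ is $\PP$-complete.
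\end{theorem}

For example, the normal numbers with real part $x$ form a $\PP$-complete set for every irrational $x$, and there are none for rational $x$. The same alternative holds on the circle $|z|^2=x$ for $x>0$.

One might hope that Theorem \ref{T1} holds for all rectifiable arcs, that its normal points have full length, or that Theorem \ref{T2} needs fewer derivatives. All three statements are false.

\begin{theorem}\label{T3}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item There is a rectifiable arc which meets every rational circle in a set of length zero and contains no normal number.
\item There is an arc as in Theorem \ref{T1} whose normal points have length zero.
\item There is a $C^2$ arc which lies on no circle or line and contains no normal number.
\end{enumerate}
\end{theorem}

The closest results on curves come from homogeneous dynamics. Shah \cite{Shah} proved that expanding translates of sufficiently smooth curves in hyperbolic manifolds equidistribute, under the hypothesis of length zero used above. Birkhoff genericity of almost every point was proved by Shi \cite{Shi} for certain unipotent orbits, and by Solan and Wieser \cite{SW} for analytic curves in spaces of lattices. Both build on Chaika and Eskin \cite{CE}. By Theorem \ref{T3}(ii), no almost everywhere theorem is available in the setting of Theorem \ref{T1}.

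We use those methods only for straight lines, together with height functions of the kind introduced by Eskin and Margulis \cite{EM} and used for geodesic planes by Mohammadi and Oh \cite{MO}. We transfer the information to the arc a bounded range of scales at a time. As in \cite{BHS,AJKM}, the reduction alternates typical and atypical stretches. The main new step is Proposition \ref{Pescape}, which lets us leave a rational circle that the arc may follow for an uncontrolled time, without spoiling the statistics.

Section \ref{Snot} fixes notation. Section \ref{Scf} expresses normality in terms of geodesic rays. In Section \ref{Smain} we prove Theorem \ref{T1}, assuming Proposition \ref{Pescape}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{Ssmooth} and \ref{Sex}, and Proposition \ref{Pescape} in Section \ref{Sescape}.

\section{Notation and conventions}\label{Snot}

\begin{enumerate}[label=\roman*.]
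\item Implied constants may always depend on $K$. We write $|\cdot|$ for Lebesgue measure on $\R$, and $\hat\R=\R\cup\{\infty\}$.
\item Elements of $G=\mathrm{PGL}_2(\C)$ are M\"obius maps, represented by matrices whose determinant has modulus $1$. We put $H=\mathrm{PSL}_2(\R)$, $M=\{w\mapsto e^{i\vartheta}w\}$ and
\[
\su(z):w\mapsto w+z,\qquad \sv(c):w\mapsto\frac{w}{1-cw},\qquad \sa(t):w\mapsto e^{-t}w .
\]
\item We put $\Gamma=\mathrm{PGL}_2(\cO)$ and $X=\Gamma\backslash G$. The space $X$ carries its invariant probability measure $m$ and the metric induced by a left-invariant Riemannian metric on $G$.
\item A \emph{test function} is a smooth, compactly supported, $M$-invariant real function on $X$. For a test function $\phi$ we write
\[
J_\phi(x;S,S')=\int_S^{S'}\phi(x\sa(t))\,dt .
\]
For $z\in\C$ we abbreviate $J_\phi(\Gamma\su(z);S,S')$ to $J_\phi(z;S,S')$.
\item We put $\delta(\Gamma g)=\min\|vg\|^2$, where $v$ ranges over the non-zero row vectors in $\cO^2$ and the norm is Euclidean.
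\item A \emph{form} is a function $h(w)=A|w|^2+Bw+\overline{Bw}+C$ with $A,C\in\R$. It is \emph{integral} if $A,C\in\mathbb Z$ and $B\in\cO$. The action $(h\cdot g)(w)=h(gw)/|g'(w)|$ preserves $\disc h=|B|^2-AC$, and $\Gamma$ preserves integrality. The norm of a form or polynomial is the largest modulus of its coefficients.
\item For an integer $D\ge0$, let $Y_D$ be the set of $\Gamma g$ such that $g\hat\R$ is the zero circle of an integral form $h$ with $1\le\disc h\le D$. Thus $Y_0=\varnothing$.
\end{enumerate}

In the last item $\|h\cdot g\|=\sqrt{\disc h}$, so only finitely many forms occur when $g$ ranges over a compact set. Hence $Y_D$ is closed. It is $H$-invariant, and $m(Y_DM)=0$ because $\dim HM<\dim G$.

We shall often compare nearby orbits. Since $\su(w)\sa(t)=\sa(t)\su(e^tw)$, we have
\begin{equation}\label{cmp1}
J_\phi(x\su(w);0,S)-J_\phi(x\su(w');0,S)\ll_\phi e^S|w-w'|\qquad(S\ge0).
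\end{equation}
If $\epsilon\in G$ fixes $0$, then $\epsilon=\sv(c)\sa(t_0)k$ with $k\in M$, and
\begin{equation}\label{stable}
\epsilon\,\sa(t)=\sa(t)\sv(e^{-t}c)\sa(t_0)k .
\end{equation}
Therefore, uniformly for such $\epsilon$ in a compact set,
\begin{equation}\label{cmp2}
J_\phi(x\epsilon;0,S)-J_\phi(x;0,S)\ll_\phi1\qquad(S\ge0).
\end{equation}

\section{Hurwitz continued fractions and geodesic rays}\label{Scf}

We begin with standard reduction theory.

\begin{lemma}\label{Lred}
Independent vectors $v,v'\in\cO^2$ satisfy $\|vg\|\,\|v'g\|\ge1$. We have $\delta\ll1$, the sets $\{\delta\ge\kappa\}$ with $\kappa>0$ are compact, and $\|h\cdot g\|\gg\delta(\Gamma g)$ for every non-zero integral form $h$.
\end{lemma}

\begin{proof}
The first claim holds because $\det(v,v')$ is a non-zero element of $\cO$. A vector $v$ realizing $\delta$ is primitive, so it extends to a basis $v,v'$ of $\cO^2$. After reducing $v'$ modulo $v$, we have $\delta\le\|v'g\|^2\le\delta^{-1}+\rho^2\delta$. Thus $\delta\ll1$, and $\Gamma g$ has a representative with $\|g\|^2\ll\delta^{-1}$. The remaining claims follow.
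\end{proof}

Let $z\notin K$. Define $t_0=c_0=0$ and
\[
t_{n+1}=t_n-2\log|z_n|,\qquad c_{n+1}=z_n-z_n^2c_n .
\]
Then $t_{n+1}-t_n\ge t_*:=-2\log\rho>0$ and $|c_n|\le c_*:=\rho/(1-\rho^2)$. The map $w\mapsto1/w-a_{n+1}$ belongs to $\Gamma$. A direct computation shows that it sends $\su(z_n)\sv(c_n)(-z_n^2w)$ to $\su(z_{n+1})\sv(c_{n+1})(w)$. By induction,
\begin{equation}\label{coding}
\Gamma\su(z)\sa(t_n)M=\Gamma\su(z_n)\sv(c_n)M .
\end{equation}
For a closed disc $B$ put
\[
E(B)=\{\Gamma\su(\xi)\sv(c)\sa(t)k:\ \xi\in B,\ |c|\le c_*,\ 0\le t\le t_*,\ k\in M\}.
\]
This set is compact, and $m(E(B))\ll\operatorname{area}(B)$. Let $\cK_0=E(\{|\xi|\le\rho\})$. By \eqref{coding}, the orbit $\Gamma\su(z)\sa(t)$ returns to $\cK_0$ at arbitrarily large times. For $z\in K$, on the other hand, $\delta$ tends to $0$ along the orbit.

Fix a test function $\psi$ with $0\le\psi\le1$, $\psi=1$ on $\cK_0$, and $m(\psi)>3/4$.

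\begin{proposition}\label{Pcrit}
We have $J_\psi(z;0,S)\to\infty$ if and only if $z\notin K$. Such a number $z$ is normal if and only if
\begin{equation}\label{crit}
J_\chi(z;0,S)=o\bigl(J_\psi(z;0,S)\bigr)\qquad(S\to\infty)
\end{equation}
for every test function $\chi$ with $m(\chi)=0$.
\end{proposition}

\begin{proof}
For a test function $\phi$, $0<|\xi|\le\rho$ and $|c|\le c_*$, put
\[
\hat\phi(\xi,c)=J_\phi(\Gamma\su(\xi)\sv(c);0,-2\log|\xi|).
\]
The vector $(1,0)$ shows that $\delta\ll e^{-t}+|\xi|^2e^t$ along this segment. Hence the segment spends bounded time in the support of $\phi$. So $\hat\phi$ is bounded and continuous, and for $z\notin K$,
\[
J_\phi(z;0,S)=\sum_{k<n}\hat\phi(z_k,c_k)+O_\phi(1)\qquad(t_n\le S\le t_{n+1}).
\]
As $\hat\psi\ge t_*$, we get $J_\psi(z;0,S)\asymp n$. This proves the first claim. Note that \eqref{crit} for all $\chi$ says that $J_\phi/J_\psi\to m(\phi)/m(\psi)$ for all $\phi$.

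Assume \eqref{crit}. We argue as in the normality criterion of Piatetski-Shapiro. Given a disc $B$, choose a test function $\phi\ge1_{E(B)}$ with $m(\phi)\ll\operatorname{area}(B)$. Then
\[
t_*\,\#\{k<n:z_k\in B\}\le J_\phi(z;0,t_n)\ll n\operatorname{area}(B)
\]
for large $n$. So every limit distribution of $(z_k)$ is absolutely continuous. It is $T$-invariant because $T$ is continuous almost everywhere, and hence it equals $\mu$ by ergodicity. Cylinders have null boundaries, so $z$ is normal.

Conversely, two numbers $\xi,\xi'\in\mathfrak F$ with the same first partial quotient satisfy $|\xi-\xi'|\le\rho^2|T\xi-T\xi'|$. With the recursion for $c_k$, this shows that the word $a_{k-l+1},\dots,a_{k+l}$ determines $(z_k,c_k)$ up to $O(\rho^{2l})$. For normal $z$, the frequencies of these words are independent of $z$ and sum to $1$. In particular, small values of $|z_k|$ have small frequency. Away from $\xi=0$ the function $\hat\phi$ is uniformly continuous. It follows that $n^{-1}\sum_{k<n}\hat\phi(z_k,c_k)$ converges to the same limit for all normal $z$, and hence so does $J_\phi/J_\psi$.

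To identify the limit, recall that $\sa(t)$ acts ergodically on $X$. By Birkhoff's theorem, \eqref{stable} and Fubini's theorem,
\begin{equation}\label{ae}
\Gamma\su(z)\sa(t)\ \text{ is equidistributed in $X$ for almost every }z\in\C .
\end{equation}
Almost every $z$ is also normal, so the limit is $m(\phi)/m(\psi)$.
\end{proof}

By uniform approximation on compact sets, there is a sequence $\chi_1,\chi_2,\dots$ of test functions of mean zero for which it suffices to check \eqref{crit}. We are free to prescribe $\chi_1$, and do so in Section \ref{Smain}.

For an open, relatively compact, $M$-invariant set $\cV\subset X$, consider the open sets
\[
W_n(\cV)=\{z\in\C:\ \exists S\ge n\ \ \forall t\in[S,2S]\quad\Gamma\su(z)\sa(t)\in\cV\}.
\]
By \eqref{stable}, if $g(0)\in\C$ and $\Gamma g\sa(t)$ eventually stays in a compact subset of $\cV$, then $g(0)$ lies in every $W_n(\cV)$.

\begin{corollary}\label{Cor}
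The set $\Nrm$ is $F_{\sigma\delta}$. It is disjoint from every rational circle and from every set $\bigcap_nW_n(\cV)$.
\end{corollary}

\begin{proof}
The functions $z\mapsto J_\phi(z;0,S)$ are continuous and $K$ is countable, so \eqref{crit} gives the first claim.

If $z$ is on a rational circle, then $z=g(0)$ with $\Gamma g\in Y_D$ for some $D$. Take a non-zero test function $\phi\ge0$ vanishing on $Y_DM$. By \eqref{cmp2}, $J_\phi(z;0,S)$ is bounded, so $z$ is not normal.

Finally, take a test function $\chi$ of mean zero which equals $1$ on $\cV$. For $z\in\bigcap_nW_n(\cV)$ we have $J_\chi(z;S,2S)=S$ for arbitrarily large $S$. This contradicts \eqref{crit}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{Smain}

\subsection{Height functions}
For an integer $N\ge2$ put $\tau=\log N$ and
\[
b_\ell=\sa(\tau)\su(\ell):w\mapsto\frac{w+\ell}N\quad(0\le\ell<N),\qquad
\mathsf Af(x)=\frac1N\sum_\ell f(xb_\ell).
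\]

\begin{lemma}\label{Lheight}
There are $N$, a constant $\Lambda\ge1$, and continuous functions $F_D:X\to(0,\infty]$ for $D\ge0$, such that $F_D\ge F_0=\delta^{-1/4}$, $F_D^{-1}(\infty)=Y_D$, and
\[
\mathsf AF_D\le\tfrac12F_D+\Lambda .
\]
\end{lemma}

\begin{proof}
For a complex polynomial $p$ of degree at most $2$, put $(p\cdot b_\ell)(w)=Np(b_\ell w)$. Suppose $\|p\|=1$. Then $\|p\cdot b_\ell\|\gg\max(N|p(\ell/N)|,1/N)$. Factoring $p$, we find $\sigma_1,\sigma_2\in[0,1]$ with $|p(\sigma)|\gg\min_j|\sigma-\sigma_j|^2$ on $[0,1]$. We treat separately the $O(1)$ values of $\ell/N$ within $1/N$ of some $\sigma_j$, and obtain
\begin{equation}\label{contr}
\frac1N\sum_\ell\|p\cdot b_\ell\|^{-1/4}\ll(N^{-3/4}+N^{-1/4})\|p\|^{-1/4}.
\end{equation}
By homogeneity this holds for all $p\ne0$. Fix $N$ large. From now on, constants may depend on $N$.

Let $v$ realize $\delta(\Gamma g)$, write $vg=(v_1,v_2)$, and apply \eqref{contr} to $(v_1w+v_2)^2$. Vectors $v'$ independent of $v$ have $\|v'g\|\ge1$ by Lemma \ref{Lred}. Hence $\mathsf AF_0\le\frac14F_0+\Lambda$ for some $\Lambda$.

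Let $\pi h$ be the restriction of a form $h$ to $\R$. It is a polynomial, and $\pi(h\cdot b_\ell)=(\pi h)\cdot b_\ell$. For $n\ge1$ put
\[
\Phi_n(\Gamma g)=\sup\{\|\pi(h\cdot g)\|^{-1/4}:\ h\text{ integral},\ \disc h=n\}.
\]
A form is determined by $\pi h$ and $\im B$, and $(\im B)^2=\disc h+O(\|\pi h\|^2)$. So $\Phi_n$ is locally a maximum over finitely many forms, and is continuous.

If two integral forms $h,h'$ of discriminant $n$ satisfy $\|\pi(h\cdot g)\|,\|\pi(h'\cdot g)\|\le\varepsilon\le1$, the same identity gives $\|(h\pm h')\cdot g\|\ll\varepsilon$ for one choice of sign. By Lemma \ref{Lred}, all these forms except one pair $\pm h$ therefore satisfy $\|\pi(h'\cdot g)\|\gg\delta(\Gamma g)$. Apply \eqref{contr} to the exceptional pair. After enlarging $\Lambda$ independently of $n$, we get $\mathsf A\Phi_n\le\frac14\Phi_n+\Lambda F_0$. For $D\ge1$ it remains to take
\[
F_D=F_0+\frac1{4\Lambda D}\sum_{n\le D}\Phi_n. \qedhere
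\]
\end{proof}

Let $x\in X$, and let $\sigma\in[0,1]$ have digits $\ell_0,\ell_1,\dots$ in base $N$. Put $x_0=x$, $x_{k+1}=x_kb_{\ell_k}$ and $\xi_k=0.\ell_k\ell_{k+1}\dots$. Then
\begin{equation}\label{walk}
x\su(\sigma)\sa(k\tau)=x_k\su(\xi_k),\qquad \int_0^1F_D(x_k)\,d\sigma\le2^{-k}F_D(x)+2\Lambda .
\end{equation}
If instead we choose each digit to minimize the next value of $F_D$, then
\begin{equation}\label{greedy}
F_D(x_k)\le2^{-k}F_D(x)+2\Lambda .
\end{equation}
For $x\notin Y_D$, the orbit $x\su(\sigma)\sa(t)$ given by these digits eventually stays in the compact set
\[
\cK_*=\{F_0\le3\Lambda\}\,\su([0,1])\,\sa([0,\tau])\,M,
\]
which does not depend on $D$. We choose $\chi_1$ to equal $1$ on $\cK_*$.

\subsection{Straight lines}
We use two published theorems. By Mozes \cite{Moz}, a probability measure on $X$ invariant under $\sa(\R)$ and $\su(\R)$ is $H$-invariant. By Ratner \cite{Rat}, an ergodic $H$-invariant probability measure is either $m$ or is supported on an orbit $\Gamma gH$ such that $\Gamma\cap gHg^{-1}$ is a lattice in $gHg^{-1}$.

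In the second case, Borel density shows that the forms fixed by this lattice are exactly those vanishing on $g\hat\R$. They make up a rational subspace, so $\Gamma gH\subset Y_D$ for some $D$. We conclude:
\begin{itemize}
\item[$(*)$] a probability measure on $X$ which is invariant under $\sa(\R)$ and $\su(\R)$, and vanishes on every $Y_D$, is equal to $m$.
\end{itemize}
The next statement is a uniform variant of the genericity theorems in \cite{CE,Shi}.

\begin{proposition}\label{Pline}
There are integers $0=D_0<D_1<\cdots$ with the following property. For every $n\ge0$ and every compact $\cK\subset X\setminus Y_{D_n}$ there is $S_0$ such that, for each $x\in\cK$, the numbers $\sigma$ in a subset of $[0,1]$ of measure at least $9/10$ satisfy, for all $S\ge S_0$:
\begin{enumerate}[label=\rm(\alph*)]
\item if $n\ge1$, then $J_\psi(x\su(\sigma);0,S)\ge S/2$ and $|J_{\chi_j}(x\su(\sigma);0,S)|\le S/(4n)$ for $j\le n$;
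\item $\delta(x\su(\sigma)\sa(S))\ge S^{-9}$.
\end{enumerate}
\end{proposition}

We call such numbers $\sigma$ \emph{good} for $x$.

\begin{proof}
By \eqref{walk}, the measure of $\{\sigma:\exists k\ge k_0,\ F_0(x_k)>k^2\}$ is $O_\cK(1/k_0)$. So (b) fails on a set of measure less than $1/20$ if $S_0$ is large.

Let $\cK\subset X\setminus Y_D$ be compact. Say that an inequality holds \emph{eventually} if the measure of the $\sigma$ for which it holds for all $k\ge k_0$ tends to $1$ as $k_0\to\infty$, uniformly in $x\in\cK$. For a martingale $(Z_k)$ with $Z_0=0$ whose increments have second moments at most $V$, the H\'ajek--R\'enyi inequality bounds the probability of $\sup_{k\ge k_0}|Z_k|/k>\varepsilon$ by $2V/(\varepsilon^2k_0)$.

For $E\le D$, the function $f=F_E^{1/2}$ satisfies $\mathsf Af\le f/\sqrt2+\sqrt\Lambda$. The increments $f(x_{j+1})-\mathsf Af(x_j)$ have bounded second moments by \eqref{walk}. Summing them, we find that eventually
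\begin{equation}\label{tame}
\frac1k\sum_{j<k}F_E(x_j)^{1/2}\le4\sqrt\Lambda .
\end{equation}
Next let $\phi\in C_c(X)$ and let $\mathbf w$ be a word of $l$ digits. Splitting the sum into $l$ martingales, we find that eventually
\begin{equation}\label{indep}
\Bigl|\frac1k\sum_{j<k}\phi(x_j)\bigl(1[\ell_j\dots\ell_{j+l-1}=\mathbf w]-N^{-l}\bigr)\Bigr|\le\frac1D .
\end{equation}
Enumerate the pairs $(\phi,\mathbf w)$ with $\phi$ in a countable dense set.

Fix $n\ge1$. It suffices to find one $D$ for which, on every $\cK$ and for large $S_0$, (a) fails on a set of measure less than $1/20$. Suppose there is none. For each $D$ we can then choose $x$, $\sigma$ and $S\ge D$ violating (a), such that $k=\lfloor S/\tau\rfloor$ satisfies \eqref{tame} for all $E\le D$ and \eqref{indep} for the first $D$ pairs.

Consider the empirical measures of the points $(x_j,\ell_j\ell_{j+1}\dots)$, $j<k$. They are tight by \eqref{tame}, so we may pass to a limit as $D\to\infty$. By \eqref{indep}, the limit is the product of a probability measure $\nu$ on $X$ with the uniform Bernoulli measure. It is invariant under the continuous map which advances $j$, so $\nu=N^{-1}\sum_\ell\nu b_\ell$. By \eqref{tame}, $\nu(Y_E)=0$ for all $E$.

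Iterating gives $\nu=N^{-l}\sum_{0\le j<N^l}\nu\sa(l\tau)\su(j)$ for every $l$. Hence $\nu\su(1)=\nu$. It follows that $\bar\nu=\int_0^1\nu\su(\xi)\,d\xi$ is invariant under $\su(\R)$ and $\sa(\tau)$. By $(*)$,
\[
\frac1\tau\int_0^\tau\bar\nu\sa(t)\,dt=m .
\]
By \eqref{walk}, the left side is the limit of the uniform measures on the segments $x\su(\sigma)\sa([0,S])$. These segments violate (a), whereas $m(\psi)>3/4$ and $m(\chi_j)=0$. This is a contradiction.
\end{proof}

\subsection{Moving along the arc}
Let $\gamma$ be as in Theorem \ref{T1}, parametrized by arc length, and fix $0<\alpha<1$. A \emph{node} is a pair $(s,t)$ with $t\ge0$ whose \emph{window}
\[
I(s,t)=[s-2e^{-t},s+2e^{-t}]
\]
lies in the domain of $\gamma$. We call $t$ the \emph{time} of the node, and the elements of $\gamma(I(s,t))$ its \emph{points}. The \emph{frame} of the node is
\[
g(s,t):w\mapsto\gamma(s)+e^{-t}\gamma'(s)w .
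\]
The node is \emph{over} $\cK\subset X$ if $\Gamma g(s,t)\in\cK$. We have $g(s,t+S)=g(s,t)\sa(S)$ and
\begin{equation}\label{rescale}
J_\phi(z;t,t+S)=J_\phi\bigl(\Gamma g(s,t)\su(w);0,S\bigr),\qquad w=g(s,t)^{-1}z .
\end{equation}
Since $\gamma'$ is uniformly continuous,
\begin{equation}\label{flat}
g(s,t)^{-1}g(s+e^{-t}\sigma,t)\to\su(\sigma)\quad(t\to\infty),\quad\text{uniformly in $s$ and }|\sigma|\le2 .
\end{equation}

A \emph{splitting} of $(s,t)$ with constant $C$ is a finite set of nodes, with positive weights of sum $1$, satisfying two conditions.
\begin{enumerate}[label=\roman*.]
\item Their windows, doubled about their centres, are disjoint and lie in $I(s,t)$.
\item For every interval $B$, the nodes whose windows lie in $B$ have total weight at most $C(|B|/|I(s,t)|)^\alpha$.
\end{enumerate}
The weights will be used only for the Hausdorff dimension.

\begin{lemma}\label{Lmoves}
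Let $n\ge1$, and let $\cK\subset X\setminus Y_{D_n}$ be a compact set containing $\{F_{D_n}\le40\Lambda\}$. There is $L\ge2$ such that the following holds for every node $(s,t)$ over $\cK$ with $t$ sufficiently large.
\begin{itemize}
\item[\rm(G)] The node has a splitting with constant $20$ into nodes over $\cK$ of time $t+L$ and weight at most $\frac12e^{-\alpha L}$. All their points $z$ satisfy
\[
J_\psi(z;t,t+L)\ge\frac L3,\qquad|J_{\chi_j}(z;t,t+L)|\le\frac1nJ_\psi(z;t,t+L)\quad(j\le n).
\]
\item[\rm(B)] There is a node over $\cK$ of time $t+L$, with window in $I(s,t)$, all of whose points $z$ satisfy $J_{\chi_1}(z;t,t+L)\ge L/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $x=\Gamma g(s,t)$ and $L=k\tau$. We take $k$ large in terms of $n,\cK,\alpha$, and then $t$ large in terms of $k$. To an interval $[\sigma',\sigma'+N^{-k}]$ of level $k$ in base $N$ we attach the node $(s+e^{-t}\sigma',t+L)$.

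By \eqref{flat}, this node is over $\cK$ whenever the corresponding $x_k$ has $F_{D_n}(x_k)\le30\Lambda$. Let $z$ be a point of the node and let $\sigma$ lie in the interval. By \eqref{flat} again, $|g(s,t)^{-1}z-\sigma|\le4e^{-L}$. So \eqref{rescale} and \eqref{cmp1} give
\[
J_\phi(z;t,t+L)=J_\phi(x\su(\sigma);0,L)+O_\phi(1).
\]

By Proposition \ref{Pline} and \eqref{walk}, at least $\frac45N^k$ intervals contain a good $\sigma$ and have $F_{D_n}(x_k)\le30\Lambda$. Their points satisfy $J_\psi\ge L/3$ and $|J_{\chi_j}|\le L/(3n)$. Keep every tenth one of these intervals, and give them equal weights. The weights are at most $20e^{-L}$, and (G) follows.

For (B), use the digits in \eqref{greedy} with $D=D_n$. Then $F_{D_n}(x_k)\le3\Lambda$, and the orbit stays in $\cK_*$ after a time bounded in terms of $n$ and $\cK$. As $\chi_1=1$ on $\cK_*$, the claim follows.
\end{proof}

Lemma \ref{Lmoves} keeps $n$ fixed. To reach a normal number we must also get away from the larger set $Y_{D_{n+1}}$. The next proposition, proved in Section \ref{Sescape}, is the only place where the hypothesis on rational circles is used.

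\begin{proposition}\label{Pescape}
Let $n\ge0$ and let $\cK\subset X\setminus Y_{D_n}$ be compact. There are a compact set $\cQ\subset X\setminus Y_{D_{n+1}}$ and $C\ge1$ with the following property. Every node $(s,t)$ over $\cK$ with $t$ sufficiently large either is over $\cQ$, or has a splitting with constant $C$ into nodes $(s',t')$ over $\cQ$ whose points $z$ satisfy
\begin{equation}\label{bal}
|J_{\chi_j}(z;t,S)|\le\frac1nJ_\psi(z;t,S)+C\qquad(1\le j\le n,\ t\le S\le t').
\end{equation}
\end{proposition}

\subsection{The construction}
\begin{proof}[Proof of Theorem \ref{T1}]
Start from the set $\cK_0$ of Section \ref{Scf}. Given $\cK_n$, let $\cQ$ and $C_n$ come from Proposition \ref{Pescape}, and put $\cK_{n+1}=\cQ\cup\{F_{D_{n+1}}\le40\Lambda\}$. For $n\ge1$ let $L_n$ come from Lemma \ref{Lmoves}. Let $T_n$ be a time beyond which these statements apply to $\cK_n$.

Choose an interior parameter $s$ with $\gamma(s)\notin K$. There are nodes $(s,t)$ over $\cK_0$ with $t$ arbitrarily large. So Proposition \ref{Pescape} with $n=0$ gives a node over $\cK_1$ of time at least $T_1$. We start from this node.

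Let $\omega=(\omega_n)\in\N^\N$, where $\N=\{1,2,\dots\}$. Stage $n\ge1$ begins at a node over $\cK_n$ of some time $S_n'\ge T_n$ and has three steps. From each splitting we select the leftmost node.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Apply (G) at least once, and continue until the current node $(s,S_n)$ satisfies $S_n\ge T_{n+1}$ and
\[
\Psi_n:=J_\psi(\gamma(s);0,S_n)\ge n(S_n'+C_n+L_n+L_{n+1}).
\]
\item Apply (B) exactly $\lceil\Psi_n/(\omega_nL_n)\rceil$ times.
\item Apply Proposition \ref{Pescape} to reach a node over $\cK_{n+1}$.
\end{enumerate}
The windows are nested, and they determine a point $z=z(\omega)$ of the arc. The first $n$ stages depend only on $\omega_1,\dots,\omega_n$ and end at a time at least $n$. Hence $\omega\mapsto z(\omega)$ is continuous.

By \eqref{cmp1}, $J_\psi(z;0,S_n)=\Psi_n+O(1)$. This tends to infinity, so $z\notin K$. Fix $j$ and let $n\ge j$ be large. Step 1 gives
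\begin{equation}\label{step1}
|J_{\chi_j}(z;0,S_n)|\le\|\chi_j\|_\infty S_n'+\frac1nJ_\psi(z;0,S_n)\ll_j\frac{\Psi_n}n .
\end{equation}
Let $S_n\le S\le S_{n+1}$, and consider $|J_{\chi_j}(z;S_n,S)|$. Step 2 contributes $O_j(\Psi_n/\omega_n+L_n)$. Step 3 and the completed moves of the next Step 1 contribute at most $J_\psi(z;S_n,S)/n+C_n$. An incomplete move contributes $O_j(L_{n+1})$. Therefore
\[
|J_{\chi_j}(z;0,S)|\ll_j\Bigl(\frac1n+\frac1{\omega_n}\Bigr)J_\psi(z;0,S).
\]
If $\omega_n\to\infty$, then $z$ is normal by Proposition \ref{Pcrit}.

Now let $S$ be the time at the end of Step 2. By (B) and \eqref{step1},
\[
J_{\chi_1}(z;0,S)\ge\Bigl(\frac1{2\omega_n}-O\Bigl(\frac1n\Bigr)\Bigr)\Psi_n,\qquad J_\psi(z;0,S)\le3\Psi_n+O(1).
\]
So $z$ is not normal if $\omega$ has a bounded subsequence.

Thus the preimage of $\Nrm\cap\gamma$ under a continuous map is $\{\omega:\omega_n\to\infty\}$. That set is not $G_{\delta\sigma}$ \cite[Section 23.A]{Kec}. With Corollary \ref{Cor}, this proves completeness.

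For the dimension, omit Step 2 and keep all the nodes of every splitting. The estimates above show that every branch yields a normal point. Multiplying weights defines a non-atomic probability measure $\lambda$ on the resulting compact set of parameters.

For a window $I$, the ratio $\lambda(I)/|I|^\alpha$ is at least halved by each move (G), and is multiplied by at most $C_n$ in Step 3. Prolong Step 1 until this ratio is at most $1/C_n$. Then $C(I)\lambda(I)/|I|^\alpha$ is bounded over all windows, where $C(I)$ is the constant of the splitting of $I$.

Let $B$ be an interval with $\lambda(B)>0$, and let $I$ be the smallest window containing $B\cap\operatorname{supp}\lambda$. Then $B$ meets at least two windows of the splitting of $I$. Their doubles are disjoint, so each window met has length at most $2|B|$. It therefore lies in the concentric interval of length $5|B|$. Hence
\[
\lambda(B)\le C(I)\lambda(I)(5|B|/|I|)^\alpha\ll|B|^\alpha .
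\]
The mass distribution principle gives $\dim_H(\Nrm\cap\gamma)\ge\alpha$, and $\alpha<1$ was arbitrary.
\end{proof}

\section{Application: the dichotomy for $C^3$ arcs}\label{Ssmooth}

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion is in Corollary \ref{Cor}. For the second, it suffices to find a subarc to which Theorem \ref{T1} applies. Parametrize $\gamma$ by arc length and let $\kappa$ be its curvature.

If $\kappa$ is constant, then $\gamma$ lies on a circle or line which is not rational. It meets each rational circle in at most two points.

Otherwise, pass to a subarc on which $\kappa'$ does not vanish. Let $h$ be a form of positive discriminant. Put $f=\frac12h\circ\gamma$ and $\nu=A\gamma+\overline B$. With the Euclidean inner product of $\C$,
\[
f'=\langle\nu,\gamma'\rangle,\qquad f''=A+\kappa\langle\nu,i\gamma'\rangle,\qquad f'''=\kappa'\langle\nu,i\gamma'\rangle-\kappa^2f' .
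\]
At an accumulation point of zeros of $f$, Rolle's theorem gives $f=f'=f'''=0$, and hence $\nu=0$. This is impossible because $|\nu|^2=\disc h+2Af$. So the subarc meets every circle in a finite set.
\end{proof}

\section{Construction of arcs with few normal numbers}\label{Sex}

\subsection{Proof of Theorem \ref{T3}(i) and (ii)}
Call a rational circle \emph{anisotropic} if it has no point in $K\cup\{\infty\}$. An example is $|w|^2=p$, where $p$ is a prime inert in $K$. Its images under $\mathrm{PGL}_2(K)$ are anisotropic, and they are dense among all circles.

If $g\hat\R$ is anisotropic, with integral form $h$, then the Hermitian form obtained by homogenizing $h$ takes non-zero integer values on $\cO^2\setminus\{0\}$. Since $\|h\cdot g\|=\sqrt{\disc h}$, this gives $\delta(\Gamma g)\gg(\disc h)^{-1/2}$. Thus $\Gamma gH$ is relatively compact; compare \cite{Hin}.

For $0<\vartheta\le1/2$, let $\Sigma_\vartheta$ be the circle which crosses $\R$ at $\pm1$ with angle $\vartheta$ and has its short arc above $\R$. By compactness, there is a finite union $\mathcal A$ of $\Gamma$-orbits of anisotropic circles with the following property: whenever $\Gamma g\in\cK_0$, some circle of $g^{-1}\mathcal A$ lies in a prescribed small neighbourhood of $\Sigma_{1/2}$. Choose $\cV$ containing the closure of $\{\Gamma g:g\hat\R\in\mathcal A\}$, and write $W_n=W_n(\cV)$. Then every circle of $\mathcal A$ lies in every $W_n$.

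Let $\gamma$ be a smooth immersion of a neighbourhood of $[0,1]$ into $\C$. After an arbitrarily small translation, chosen by Fubini's theorem, we may assume three things. The curve avoids $K$; the point $\gamma(s)$ satisfies \eqref{ae} for almost every $s$; and the preimage of every rational circle is null.

For a real function $y$ put $\gamma_y=\gamma+iy\gamma'$. A \emph{$\vartheta$-cap} is a $2\vartheta$-Lipschitz function $y$ which is positive on an open interval and zero elsewhere, and for which $\gamma_y$ maps that interval into a circle of $\mathcal A$.

In the coordinates given by a frame $g(s,t)$ with $t$ large, the curve is close to the real axis. For every $s$, these frames return to $\cK_0$ at arbitrarily large times. So every $s$ lies inside arbitrarily small $\frac12$-caps. For almost every $s$ the frames are equidistributed in $X$, and they accumulate at a point $\Gamma g$ with $g\Sigma_\vartheta\in\mathcal A$. So almost every $s$ lies inside arbitrarily small $\vartheta$-caps, for every $\vartheta$.

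Given a small $\vartheta$, choose finitely many small $\vartheta$-caps covering $[0,1]$ except for a compact set of measure less than $\vartheta$. Cover this set by finitely many small $\frac12$-caps whose union has measure less than $2\vartheta$. Let $y$ be the maximum of all these caps. Then $\gamma_y([0,1])\subset\bigcap_nW_n$, and $\gamma_y$ is within $O_\gamma(\vartheta)$ of $\gamma$ in the Banach space $W^{1,1}([0,1];\C)$ of absolutely continuous paths.

Smooth immersions are dense in this space. So the paths with image in $W_n$ form a dense open set. For each rational circle and $\varepsilon>0$, the paths which spend time less than $\varepsilon$ on it also form a dense open set. By Baire's theorem, some non-constant absolutely continuous path has image in $\bigcap_nW_n$ and spends time zero on every rational circle. Its image has finite length and meets every rational circle in a set of length zero. This image contains an arc, and Corollary \ref{Cor} gives (i).

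For (ii), work in the Baire space of $C^1$ embeddings of $[0,1]$. Let $y$ be the maximum of the $\vartheta$-caps alone, and mollify it slightly. The resulting curve is within $O_\gamma(\vartheta)$ of $\gamma$ in $C^1$. Since $W_n$ is open, it spends time more than $1-2\vartheta$ in $W_n$. Hence, for all $n$ and $\varepsilon>0$, the embeddings which spend time more than $1-\varepsilon$ in $W_n$ form a dense open set. A generic embedding therefore has almost all of its points in $\bigcap_nW_n$. As before, it spends time zero on every rational circle. This proves (ii).\qed

\subsection{Proof of Theorem \ref{T3}(iii)}
Take $\cV\supset\cK_*$ and write $W_n=W_n(\cV)$. By \eqref{greedy} with $D=0$, every circular arc $g([0,1])\subset\C$ meets $\bigcap_nW_n$. So $W_n$ is open and dense in every circle and line. Also, a rational circle through a point of $K$ has a dense set of points in $K$, as one sees by sending that point to $\infty$.

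Let $e_P(w)=|w-P|^2$. For every form $h$,
\begin{equation}\label{disc}
\disc(h+\kappa e_P)=\disc h-\kappa h(P).
\end{equation}
The signed curvature of the circle of a form of discriminant $1$ is its leading coefficient. Suppose that $h$ has coefficients in $K$ and discriminant $1$, that $P\in K$ is a zero of $h$, and that $\kappa\in\Q\setminus\{0\}$. Then $h$ and $h'=h+\kappa e_P$ define rational circles tangent at $P$. A $C^1$ curve passing at $P$ from the first circle to the second has a \emph{junction} there, with \emph{jump} $\kappa$.

We claim that such a junction can be replaced, inside an arbitrarily small disc about $P$, by four junctions lying in a given $W_n$ and having jumps of modulus at most $\frac34|\kappa|$. The model is the identity
\[
e_0=-\tfrac16e_{-2}+\tfrac23e_{-1}+\tfrac23e_1-\tfrac16e_2 .
\]
Let $\mathbf t$ be the unit tangent at $P$, and use the coordinate $\zeta$ given by $w=P+\varepsilon\mathbf t\zeta$, with $\varepsilon\to0$. Choose $P_1,P_2\in K\cap W_n$ on the circles of $h$ and of $h_1=h-\frac\kappa6e_{P_1}$, with coordinates tending to $-2$ and $-1$. Put $h_2=h_1+\frac{2\kappa}3e_{P_2}$ and $q=h'-h_2$. Then
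\[
\frac{q}{\kappa\varepsilon^2}\longrightarrow\tfrac23e_1(\zeta)-\tfrac16e_2(\zeta).
\]

For $P_3$ on the circle of $h_2$, with coordinate tending to $1$, put $\kappa_3=-\disc q/q(P_3)$. By \eqref{disc}, the form $q-\kappa_3e_{P_3}$ has discriminant zero. We may therefore write
\[
q=\kappa_3e_{P_3}+\kappa_4e_{P_4},
\]
where $\kappa_3\to\frac23\kappa$, $\kappa_4\to-\frac16\kappa$, and the coordinate of $P_4$ tends to $2$. The forms $h_3=h_2+\kappa_3e_{P_3}$ and $h'=h_3+\kappa_4e_{P_4}$ both have discriminant $1$. By \eqref{disc}, they both vanish at $P_4$.

The point $P_4$ is the inverse of $P_3$ in the circle $q=0$. So $P_3\mapsto P_4$ is a local homeomorphism between the circles of $h_2$ and $h'$. We can thus choose $P_3\in K\cap W_n$ with $P_4\in W_n$. Then $P_4\in K$ and $\kappa_3,\kappa_4\in\Q$. Following the circles of $h,h_1,h_2,h_3,h'$ in turn proves the claim. The tangent direction changes by $O(\varepsilon)$, and the curvature by at most $3|\kappa|$.

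Start with a short arc having one junction, from $w+\bar w$ to $w+\bar w+e_0$. It is a graph over the imaginary axis. At step $n$, replace every junction by four junctions in $W_n$. Do this inside disjoint discs, each compactly contained in $W_{n-1}$ and in a disc of the previous step when $n>1$. If the discs are small enough, the graphs converge in $C^1$.

Their curvatures are step functions. These change by $O((3/4)^n)$ at step $n$, and their jumps are then at most $(3/4)^n$. So they converge uniformly to a continuous function, and the limit is a $C^2$ arc. It has one straight end and one curved end, so it lies on no circle or line. Each of its points lies either on a rational circle or in a disc from every step. In the second case it lies in $\bigcap_nW_n$. By Corollary \ref{Cor}, no point is normal.\qed

\section{Proof of Proposition \ref{Pescape}}\label{Sescape}

Write $Y=Y_{D_{n+1}}$. If the frame is very close to $Y$, the arc is very close to a rational circle. We follow a good point of that circle down to the scale at which the arc separates from it. The separation may occur deep in the cusp, and then we slide along the arc until we leave the cusp.

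Implied constants in this section may depend on $n$, $\cK$ and $\alpha$, but not on the node.

\subsection{Choice of constants}
Let $\cK^+\subset X\setminus Y_{D_n}$ be a compact neighbourhood of $\cK$. Choose $0<\kappa<1$ so that $\{\delta\le\kappa\}$ misses the supports of $\psi,\chi_1,\dots,\chi_n$ and the compact set
\begin{equation}\label{early}
\{y\su(w)\sa(S):\ y\in\cK^+,\ |w|\le2,\ 0\le S\le5\}.
\end{equation}
Next choose $\theta>0$ so small that the compact set
\[
\cQ_0=\{\delta\ge\kappa\}\cap\bigl(Y\su(i\theta)\cup Y\su(-i\theta)\bigr)
\]
misses $Y$. This is possible because only finitely many of the circles defining $Y$ have the form $g\hat\R$ with $g$ in a given compact set. For small $\theta$, the distinct nearby circles $g\hat\R$ and $g(\hat\R\pm i\theta)$ cannot both be among them.

Let $\cQ_1$ be a compact neighbourhood of $\cQ_0$ which misses $Y$. For a small $\eta>0$ put
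\[
\cQ=\cQ_1\cup\{x\in\cK:\operatorname{dist}(x,Y)\ge\eta\}.
\]

Let $(s,t)$ be over $\cK$ but not over $\cQ$. There is $g$ within distance $\eta$ of $g(s,t)$ such that $y:=\Gamma g\in Y\cap\cK^+$. For $|\sigma|\le2$ write
\begin{equation}\label{beta}
g(s+e^{-t}\sigma,t)=g\,\su(\beta(\sigma))\,\epsilon_\sigma,\qquad\beta(\sigma)=g^{-1}\gamma(s+e^{-t}\sigma).
\end{equation}
Here $\epsilon_\sigma$ fixes $0$, and $\beta'(\sigma)=\epsilon_\sigma'(0)$. Take $\eta$ small and $t$ large. By \eqref{flat}, $\epsilon_\sigma$ is then as close to the identity, and $\beta$ as close in $C^1$ to $\sigma\mapsto\sigma$, as we wish. In particular, we may assume that $|\beta(\sigma)-\beta(\sigma')|\ge\frac12|\sigma-\sigma'|$, and that
\[
r(\sigma):=|\im\beta(\sigma)|/\theta
\]
is $\frac14$-Lipschitz and at most $e^{-5}$.

For $w\in\C$ and $r>0$ put $\langle w,r\rangle=y\su(w)\sa(-\log r)$. If $r(\sigma)>0$, then
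\[
\langle\beta(\sigma),r(\sigma)\rangle=\langle\re\beta(\sigma),r(\sigma)\rangle\su(\pm i\theta)\in Y\su(\pm i\theta).
\]
By \eqref{stable}, $\sa(-S)\epsilon_\sigma\sa(S)$ stays close to the identity for all $S\ge0$. We may therefore assume that
\begin{equation}\label{overQ}
\delta(\langle\beta(\sigma),r(\sigma)\rangle)\ge\kappa\quad\Longrightarrow\quad\bigl(s+e^{-t}\sigma,\ t-\log r(\sigma)\bigr)\text{ is over }\cQ_1 .
\end{equation}

\subsection{Following the circle}
Apply Proposition \ref{Pline} to $\cK^+$. Let $\mathcal G$ be the set of $\sigma\in[0,1]$ such that $\re\beta(\sigma)$ is good for $y$ and $r(\sigma)>0$. The zeros of $r$ correspond to the points of $\gamma$ on the rational circle $g\hat\R$, so they form a null set. Since $\re\beta$ is close to the identity in $C^1$, we have $|\mathcal G|\ge1/2$.

Fix $\sigma_0\in\mathcal G$ and put $w_0=\beta(\sigma_0)$, $r_0=r(\sigma_0)$. For $0\le S\le-\log r_0$ we have $e^S|\im w_0|\le\theta$. In this range, Proposition \ref{Pline} and \eqref{cmp1} give
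\begin{gather}
|J_{\chi_j}(y\su(w_0);0,S)|\le\frac1nJ_\psi(y\su(w_0);0,S)+O(1)\qquad(1\le j\le n),\label{bal0}\\
\delta(y\su(w_0)\sa(S))\gg|\log r_0|^{-9}.\label{height}
\end{gather}

\begin{lemma}\label{Lexit}
There are $\sigma_1$ and $0<R\le2e^{-5}$ such that $w_1=\beta(\sigma_1)$ and $r_1=r(\sigma_1)$ satisfy
\[
|\sigma_1-\sigma_0|<2R,\qquad r_1\le R\ll r_1^\alpha,\qquad\delta(\langle w_1,r_1\rangle)\ge\kappa,
\]
and \eqref{bal0} holds with $w_1$ in place of $w_0$ for $0\le S\le-\log r_1$.
\end{lemma}

\begin{proof}
If $\delta(\langle w_0,r_0\rangle)\ge\kappa$, take $\sigma_1=\sigma_0$ and $R=r_0$. Otherwise, let $v$ realize $\delta$ at $g\su(w_0)\sa(-\log r_0)$, and write $vg=(q,-p)\in\C^2$. Then
\[
\delta_v(w,r):=\|vg\su(w)\sa(-\log r)\|^2=|q|^2r+|qw-p|^2/r .
\]
We have $\delta_v(w_0,r_0)<\kappa$, whereas $\delta_v(w_0,r)>\kappa$ for $e^{-5}\le r\le1$ by \eqref{early}. Hence $q\ne0$. Put $P=p/q$ and $R=\kappa/|q|^2$. The set $\{\delta_v<\kappa\}$ is the Euclidean ball
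\[
\mathcal B=\{(w,r):r^2+|w-P|^2<Rr\}
\]
of diameter $R$. It contains $(w_0,r_0)$ and $(w_0,R/2)$, but not $(w_0,e^{-5})$. By convexity, $R<2e^{-5}$.

Let $(\sigma_-,\sigma_+)$ be the component of $\{\sigma:(\beta(\sigma),r(\sigma))\in\mathcal B\}$ containing $\sigma_0$. Its length is at most $2R$. Let $\sigma_1$ be an endpoint whose image under $\beta$ is farthest from $P$. Then
\[
|w_1-P|\ge\tfrac14(\sigma_+-\sigma_-)\ge|r_1-r_0| .
\]
As $(w_1,r_1)\in\partial\mathcal B$, we obtain $r_1\le R$ and
\[
Rr_1=r_1^2+|w_1-P|^2\ge r_1^2+(r_0-r_1)^2\ge r_0^2/2 .
\]
In particular $r_1>0$, and $\delta_v(w_1,r_1)=\kappa<1$. Since $v$ is primitive, Lemma \ref{Lred} gives $\delta(\langle w_1,r_1\rangle)=\kappa$.

Next, $\sqrt{Rr_0}\ge r_0$ and $\delta_v(w_0,\sqrt{Rr_0})\le2\kappa\sqrt{r_0/R}$. So \eqref{height} yields $R\ll r_0|\log r_0|^{18}$. It follows that $r_1\gg r_0|\log r_0|^{-18}$, and hence $R\ll r_1^\alpha$.

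Finally, $|w_1-w_0|\le R$ and $r_0\le R$. By \eqref{cmp1}, inequality \eqref{bal0} passes to $w_1$ for $S\le-\log R$. The next $\log2$ units of time contribute $O(1)$. For $r_1\le r\le R/2$, the point $(w_1,r)$ lies in $\overline{\mathcal B}$ by convexity. There all the integrands vanish, by the choice of $\kappa$.
\end{proof}

\subsection{Conclusion of the proof}
To each $\sigma_0\in\mathcal G$ attach the node $(s+e^{-t}\sigma_1,\ t-\log r_1)$ given by Lemma \ref{Lexit}. It is over $\cQ$ by \eqref{overQ}. By \eqref{beta} and \eqref{cmp2}, inequality \eqref{bal} holds for $z=\gamma(s+e^{-t}\sigma_1)$. By \eqref{cmp1} it holds for all points of the node, with a larger constant.

In the coordinate $\sigma$, the window of this node has length $4r_1$, and its double lies in the interval $(\sigma_0-6R,\sigma_0+6R)\subset[-2,2]$. These intervals cover $\mathcal G$. By Vitali's covering lemma, we can select finitely many disjoint ones of total length $\gg1$. Give the corresponding nodes weights proportional to $R$. Each weight is then $\ll R\ll r_1^\alpha$.

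Let $B\subset[-2,2]$ be an interval, and consider the selected nodes whose windows lie in $B$. The first and the last have weight $\ll|B|^\alpha$. For each of the others, the whole selected interval lies in $B$, so their total weight is $\ll|B|$. The selected nodes thus form a splitting whose constant does not depend on $(s,t)$. This proves Proposition \ref{Pescape}.\qed

\section{Questions for further study}

Theorem \ref{T3}(i) does not produce the graph of a Lipschitz function, because the directions of the caps can accumulate. We have not settled this intermediate case.

\begin{question}
If a Lipschitz graph meets every rational circle in a set of length zero, must it contain a normal number?
\end{question}

The specification property of \cite{GGH} applies to all invariant measures of the Hurwitz shift. Our argument is tied to $\mu$ through statement $(*)$.

\begin{question}
Which $T$-invariant probability measures have generic points on every arc as in Theorem \ref{T1}?
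\end{question}

\end{document}
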